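\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{fullpage}
\usepackage{mdframed}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\byp}{\mathsf{byp}}
\newcommand{\pen}{\mathsf{pen}}
\newcommand{\toll}{\mathsf{toll}}
\newcommand{\dist}{\operatorname{dist}}

\title{Approximability of Motion Planning on a Graph with One Robot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In graph motion planning with one robot, a robot and several movable obstacles occupy distinct vertices of an $n$-vertex graph, and the robot has to reach a given vertex with as few total moves as possible.
Papadimitriou, Raghavan, Sudan, and Tamaki introduced the problem in 1994, proved it NP-hard, and gave an $O(\sqrt n)$-approximation algorithm.
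We determine the best possible exponent in the approximation ratio, assuming $\mathrm{P}\neq\mathrm{NP}$.
(1) For every $\varepsilon>0$, approximation within a factor of $n^{1/3-\varepsilon}$ is NP-hard, even on planar graphs of maximum degree three.
(2) There is a polynomial-time $O(n^{1/3})$-approximation algorithm for all graphs.
\end{abstract}

\section{Introduction}

Suppose that a robot must cross a crowded space, and that the objects in its way can be moved aside at a cost.
Papadimitriou, Raghavan, Sudan, and Tamaki~\cite{PRST} modeled this task on a graph.
Each vertex holds the robot, an obstacle, or nothing, and a move slides the robot or an obstacle to an adjacent empty vertex.
Only the robot has a destination, but all moves are counted.

They showed that minimizing the number of moves is NP-hard even on planar graphs, and that it can be done in polynomial time on trees.
For general graphs with $n$ vertices, they gave an $O(\sqrt n)$-approximation algorithm.
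To our knowledge, this ratio has not been improved since, and no hardness result has excluded a constant ratio.

This paper closes the gap up to a factor of $n^{\varepsilon}$.
\begin{enumerate}
\item For every $\varepsilon>0$, it is NP-hard to approximate the minimum number of moves within a factor of $n^{1/3-\varepsilon}$, even if the graph is planar and has maximum degree three (Theorem~\ref{thm:hard}).
\item On every graph, the minimum can be approximated within a factor of $O(n^{1/3})$ in polynomial time (Theorem~\ref{thm:alg}).
\end{enumerate}

The lower bound rests on an idea that Ito, Kakimura, Kamiyama, Kobayashi, and Okamoto~\cite{IKKKO} used to prove the NP-hardness of qubit routing on a path.
They replace each element of a static problem by a large block of tokens, so that rearranging the blocks is expensive.
They then repeat the requests so often that the cost of the first arrangement is negligible.
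A short solution must therefore serve a whole repetition with one arrangement.
Our blocks consist of $\alpha$ empty vertices.
Passing a narrow place with the help of a block costs about $\alpha^2$, whereas relocating a block costs about $\alpha^3$.
With $\alpha$ repetitions, this gives a gap of about $\alpha$ in a graph with about $\alpha^3$ vertices.
The upper bound shows that this trade-off cannot be improved.

\paragraph{Problem Formulation}

Let $G=(V,E)$ be a connected simple graph with $n$ vertices.
A \emph{configuration} is a pair $(r,H)$ with $r\in V$ and $H\subseteq V\setminus\{r\}$.
The robot is on $r$, the vertices of $H$ are empty, and every other vertex holds an obstacle.
We say that each vertex of $H$ holds a \emph{hole}.
A \emph{move} exchanges a hole with the object on an adjacent vertex.
It is a \emph{robot move} or an \emph{obstacle move}, according to that object.
A \emph{plan} is a sequence of moves, and its \emph{length} is the number of moves.

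\begin{mdframed}
\noindent\textsc{Motion Planning with One Robot}
\begin{description}
\item[Input.] A graph $G$, a configuration $(s,H_0)$, and a vertex $t\neq s$.
\item[Question.] Find a shortest plan that starts from $(s,H_0)$ and brings the robot to $t$.
\end{description}
\end{mdframed}

We denote the optimal value by $\opt$ and put $h=|H_0|$.
Every plan can be run backward.
We often follow individual holes through a plan; each move then moves exactly one hole along one edge.
The hole that takes part in a robot move is said to \emph{serve} that move.

\paragraph{Related Work}

Auletta and Persiano~\cite{AP} gave a faster exact algorithm for trees, and Wu and Grumbach~\cite{WG} studied feasibility on directed graphs.
Deligkas, Eiben, Ganian, Kanj, and Ramanujan~\cite{DEGKR} gave a fixed-parameter algorithm with the number of objects as the parameter.
If every object has a destination, we obtain pebble motion, for which feasibility is decidable in polynomial time~\cite{KMS} and optimization is NP-hard even for the generalized $15$-puzzle~\cite{RW}.
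If adjacent objects may also be exchanged, we obtain token swapping.
That problem has a $4$-approximation algorithm~\cite{MNORTU} and is NP-hard to approximate within any factor below $14/13$~\cite{HW}.

Several of our tools have earlier sources.
Moving holes instead of obstacles, letting the robot step aside at vertices of degree at least three, removing needless reversals, and using minimum-cost flows all go back to~\cite{PRST}; we prove the versions that we need.
The layers in our reduction resemble those in reductions to labeled path problems (see~\cite{HMS}).
The potential argument in Lemma~\ref{lem:cross} is the usual lazy simulation for server problems (see~\cite{MMS}).
Finally, our algorithm finds a shortest path over compressed descriptions of configurations, as an algorithm in~\cite{IKKKO} does, and we borrow the word \emph{signature} from there.

\section{Hardness: Planar Graphs of Maximum Degree Three}\label{sec:hard}

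This section is devoted to the lower bound.

\begin{theorem}\label{thm:hard}
For every fixed $\varepsilon>0$, it is NP-hard to approximate \textsc{Motion Planning with One Robot} within a factor of $n^{1/3-\varepsilon}$, even when $G$ is planar and has maximum degree three.
\end{theorem}

\subsection{Basic properties of plans}

The lemmas in this subsection hold for all graphs and are used again in Section~\ref{sec:alg}.
For two multisets $A,B$ of vertices with $|A|=|B|$, let $d(A,B)$ be the minimum total distance of a perfect matching between them.
This is a metric.
By the triangle inequality, some optimal matching pairs the common elements with themselves.
We write $d_{G-r}$ when distances are measured in $G-r$.

\begin{lemma}\label{lem:relay}
Let $(r,H)$ be a configuration.
If $x\in H$ and $y\notin H\cup\{r\}$ are joined by a walk of length $\lambda$ in $G-r$, then $(r,H-x+y)$ can be reached by at most $\lambda$ obstacle moves.
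Moreover, the minimum number of obstacle moves that turn $(r,H)$ into $(r,H')$ is $d_{G-r}(H,H')$.
\end{lemma}

\begin{proof}
We may assume that the walk is a path.
Move the last hole on it, say the one on $x'$, to $y$.
If $x'\neq x$, continue with $x'$ in the role of $y$.
This proves the first claim.
In the second claim, following the holes gives the lower bound.
The upper bound follows by applying the first claim to an optimal matching between $H\setminus H'$ and $H'\setminus H$.
\end{proof}

We call the operation in the first claim a \emph{relay} from $x$ to $y$.
A vertex of degree at least three is a \emph{branch vertex}.
A configuration $(v,H)$ is \emph{mobile} if $v$ is a branch vertex and at least two of its neighbors are in $H$.
In a mobile configuration, the robot hardly obstructs the holes.

\begin{lemma}\label{lem:rearrange}
There is a constant $c$ with the following property.
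For mobile configurations $(v,H)$ and $(v,H')$ with $|H|=|H'|$, a plan from one to the other of length at most $c\cdot d(H,H')$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Let $a,b,z$ be neighbors of $v$ with $a,b\in H$ and $z\notin H$.
Moving the robot to $b$, relaying along $a,v,z$, and moving the robot back gives $(v,H-a+z)$ in four moves.
Call this a \emph{rotation} from $a$ to $z$.

Assume $H\neq H'$, and fix two neighbors $a,b\in H'$ of $v$.
After at most two rotations, which increase $d(H,H')$ by at most four, we have $a,b\in H$.
Take an optimal matching between $H\setminus H'$ and $H'\setminus H$, and process its pairs $(x,y)$ one by one.
Let $P$ be a shortest $x$--$y$ path.
If $P$ avoids $v$, relay along $P$.
Otherwise $P$ contains only two neighbors of $v$, so some neighbor $z$ is not on $P$.
Rotate from $a$ to $z$ if $z$ is not a hole.
Then move the robot to $z$, relay along $P$, move the robot back, and undo the rotation if one was made.
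The net effect is to replace $x$ by $y$, and at most $\dist(x,y)+10$ moves are used.
\end{proof}

Two robot moves are \emph{consecutive} if only obstacle moves lie between them.
Consecutive robot moves $x\to y\to x$ form a \emph{reversal}.

\begin{lemma}\label{lem:reversal}
If a shortest plan has a reversal $x\to y\to x$, then $x$ is a branch vertex.
\end{lemma}

\begin{proof}
Suppose that $x$ has degree at most two.
Between the two moves, the plan turns some $(y,H)$ into $(y,H')$ with $x\in H\cap H'$.
We may assume that it does so by relays along shortest paths of $G-y$ between $H\setminus H'$ and $H'\setminus H$.
These paths avoid $x$, since $x$ is not an end of any of them and has degree at most one in $G-y$.
Hence the same relays can be made while the robot stays on $x$, which saves two moves.
\end{proof}

A \emph{leg} is a path $\Pi=(p_0,\dots,p_\ell)$ with $\ell\ge1$ such that $p_0$ is a branch vertex, the \emph{interior} vertices $p_1,\dots,p_{\ell-1}$ have degree two, and $p_\ell$ is a branch vertex or $t$.
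It is \emph{final} if $p_\ell=t$.
A \emph{bypass} of $\Pi$ is a $p_0$--$p_\ell$ path in $G-E(\Pi)$; it contains no interior vertex of $\Pi$.
Let $\byp(\Pi)$ be the minimum length of a bypass, or $\infty$ if there is none.

A \emph{passage} of a plan is a pair of consecutive robot moves $u\to v\to w$ in which $v$ is a branch vertex and $u\neq w$.
Cutting the sequence of robot moves in the middle of every passage divides it into \emph{runs}.

\begin{lemma}\label{lem:route}
Suppose that $s$ is a branch vertex, and fix a shortest plan.
There are legs $\Pi_1,\dots,\Pi_q$ whose concatenation is an $s$--$t$ path, and runs $R_1,\dots,R_q$ occurring in this order, such that $R_i$ takes the robot from the first to the last vertex of $\Pi_i$.
If $\Pi_i$ has length $\ell\ge 2$, then $R_i$ consists of exactly the $\ell$ forward moves along $\Pi_i$.
\end{lemma}

\begin{proof}
The plan stops when the robot first reaches $t$, and every run starts at a branch vertex $v$.
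Let $v\to p_1$ be the first move of a run.
If $p_1$ is a branch vertex or $t$, the run uses only the edge $vp_1$.
Otherwise, by Lemma~\ref{lem:reversal}, the run is $v\to p_1\to v$, or it proceeds without reversal to the next branch vertex or to $t$ and ends there.
Thus every run with distinct ends follows a leg as claimed.

Now delete closed subwalks from the sequence of ends of the runs.
The remaining runs lead through distinct vertices $s=v_0,v_1,\dots,v_q=t$.
If two of their legs shared an interior vertex, then they would have the same ends, or $t$ would be interior to one of them.
Both are impossible.
\end{proof}

We call $\Pi_1,\dots,\Pi_q$ the \emph{route} of the plan.
A leg $\Pi=(p_0,\dots,p_\ell)$ has \emph{slots} $0,1,\dots,\ell$, and a non-final leg has an additional slot $\ell+1$.
Slot $j$ is \emph{located} at $p_{\min\{j,\ell\}}$, and its \emph{penalty} is
\[
\pen(j)=\byp(\Pi)+\max\{\ell-j,0\}.
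\]

Suppose that $(s,H_0)$ is mobile, and let $\Pi=\Pi_i$ be a leg of the route with $\ell\ge2$.
Its \emph{window} is the period from the robot move preceding $R_i$ (or the start of the plan) to the robot move following $R_i$ (or the end of the plan).
At the start of the window, some neighbor $u\neq p_1$ of $p_0$ has a hole.
We fix such a hole and say that it \emph{holds} slot $0$ at that moment.
For $1\le j\le \ell$, slot $j$ is held by the hole that serves the move to $p_j$, at the moment of that move.
Slot $\ell+1$, if present, is held by the hole that serves the robot move $p_\ell\to w$ following $R_i$; here $w\neq p_{\ell-1}$.

\begin{lemma}\label{lem:reuse}
If a hole holds slots $j'<j$ and no slot in between, then it takes part in at least $\pen(j)-2$ obstacle moves between the two moments.
In particular, $\byp(\Pi)$ is finite.
\end{lemma}

\begin{proof}
Let $B\le\byp(\Pi)$ be any positive integer.
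For a vertex $z$ that is not interior to $\Pi$, put $\phi(z)=\min\{B,\dist_{G-E(\Pi)}(p_0,z)\}$.
For an interior vertex $p_k$, put $\phi(p_k)=0$ if the robot has passed it and $\phi(p_k)=B+\ell-k$ if the robot has not yet reached it.
Since $\phi(p_0)=0$ and $\phi(p_\ell)=B$, the values at the ends of any edge not incident to the robot differ by at most one.
A robot move does not change the value at any hole other than the one serving it.

Just after holding slot $j'$, our hole is on $u$ or $p_{j'-1}$, so its value is at most $1$.
Just before holding slot $j$, its value is $B+\ell-j$ if $j\le\ell$, and at least $B-1$ if $j=\ell+1$.
The claim follows because $B$ was arbitrary.
\end{proof}

\subsection{The reduction}

We start from the following NP-complete problem~\cite{Karp}.

\begin{mdframed}
\noindent\textsc{Vertex Cover}
\begin{description}
\item[Input.] A graph $K$ with vertices $1,\dots,\nu$ and edges $e_1,\dots,e_\mu$, and an integer $k$ with $1\le k<\nu$.
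\item[Question.] Is there a set of $k$ vertices that meets every edge?
\end{description}
\end{mdframed}

We may assume that $\varepsilon<1/3$, that $\mu\ge1$, and that $\nu$ exceeds a suitable constant.
Put
\[
\alpha=(\mu\nu)^{\lceil 1/\varepsilon\rceil},\qquad D=\alpha^2,\qquad h=k\alpha+3 .
\]
Then $\alpha\ge16$ and $h\le\nu\alpha\le D$.
The graph $G$ is built as follows.
\begin{itemize}
\item There are $2\alpha\mu$ \emph{rows}. Row $\rho$ is a path with vertices $(\rho,1),\dots,(\rho,(\nu+1)D-1)$.
\item Rows $2i-1$ and $2i$ form \emph{layer} $i$, together with two \emph{corners} $a_i$ and $b_i$. The corner $a_i$ is adjacent to the first vertices of both rows, and $b_i$ to their last vertices.
\item We add the edge $b_ib_{i+1}$ for odd $i$ and the edge $a_ia_{i+1}$ for even $i$, where $i<\alpha\mu$. Let $s=a_1$, and let $t$ be the corner of the last layer that is on no such edge.
\item The layers are divided into $\alpha$ \emph{periods} of $\mu$ consecutive layers. If $e_j=\{x,y\}$, then the two rows of the $j$-th layer of each period get the \emph{labels} $x$ and $y$.
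\item If row $\rho$ has label $x$, then the $\alpha$ vertices $(\rho,xD+2),\dots,(\rho,xD+\alpha+1)$ form its \emph{gate}.
\item For $1\le x\le\nu$ and $1\le\rho<2\alpha\mu$, we join $(\rho,xD+1)$ to $(\rho+1,xD)$ by a new path of length $2h$. It is called a \emph{shaft} of \emph{column} $x$.
\item Finally, we attach a leaf to every vertex of degree two that is neither in a gate nor interior to a shaft.
\end{itemize}
Let $H_0$ consist of $h$ vertices of $V\setminus\{s\}$ that are closest to $s$.
Then $(s,H_0)$ is mobile.

Drawing the rows horizontally, one below another, shows that $G$ is planar.
It has maximum degree three, no triangle, and $n=O(\mu\nu\alpha^3)$ vertices.
Every leg is a single edge, a shaft, or a gate together with its two neighbors.

\begin{proposition}\label{prop:reduction}
The constructed instance has a solution of length less than $\alpha^4/16$ if and only if $K$ has a vertex cover of size $k$.
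In that case, it has a solution of length $O(\mu\nu^2\alpha^3)$.
\end{proposition}

The ratio between the two bounds is $\Omega(\alpha/(\mu\nu^2))$.
On the other hand, $\alpha^{3\varepsilon}\ge(\mu\nu)^3$ gives $n^{1/3-\varepsilon}=O(\alpha/(\mu\nu)^{8/3})$, which is smaller for large $\nu$.
The construction takes polynomial time for fixed $\varepsilon$, so Proposition~\ref{prop:reduction} implies Theorem~\ref{thm:hard}.

\subsection{Proof of Proposition~\ref{prop:reduction}}

\subsubsection*{Sufficiency (``if'' part)}

Let $C$ be a vertex cover of size $k$.
For a layer $i$ and $x\in C$, let $B_{i,x}$ be a set of $\alpha$ interior vertices of the shaft of column $x$ between rows $2i-1$ and $2i$, none of them adjacent to an end of the shaft.
For a branch vertex $v$ of layer $i$, the \emph{standard} configuration at $v$ has holes on the three neighbors of $v$ and on the sets $B_{i,x}$ for $x\in C$.
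We call the three holes the \emph{escort}, and the holes on $B_{i,x}$ the \emph{block} of $x$.

All rearrangements below are made by Lemma~\ref{lem:rearrange}.
We first reach the standard configuration at $s$, with $O(h(\nu D+h))=O(\nu^2\alpha^3)$ moves.
The robot then crosses each layer along a row whose label is in $C$, going from one standard configuration to the next.
\begin{itemize}
\item To cross an edge $vv'$ between branch vertices, put the escort on $v'$, on another neighbor of $v$, and on another neighbor of $v'$.
Move the robot to $v'$; the result is mobile.
Restoring the standard form takes $O(1)$ moves.
If $v'$ is in the next layer, it takes $O(h^2)$ further moves to advance all blocks along their columns.
\item To cross a leg $(p_0,\dots,p_{\alpha+1})$ containing a gate with label $x$, put the escort and the block of $x$ on $p_1,\dots,p_{\alpha+1}$, on another neighbor of $p_0$, and on another neighbor of $p_{\alpha+1}$.
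Walk along the leg; the result is again mobile.
Together with restoring the standard form, this takes $O(\alpha h)$ moves.
\end{itemize}
Each layer costs $O(\nu D+h^2)=O(\nu^2\alpha^2)$ moves.
The total is $O(\mu\nu^2\alpha^3)$, which is less than $\alpha^4/16$ for large $\nu$.

\subsubsection*{Necessity (``only if'' part)}

Give the \emph{abscissa} $j$ to each row vertex $(\rho,j)$, and the abscissas $0$ and $(\nu+1)D$ to the corners $a_i$ and $b_i$, respectively.
Interior vertices of shafts of column $x$ get $xD$, and each leaf gets the abscissa of its neighbor.
The abscissas of adjacent vertices differ by at most one.

\begin{lemma}\label{lem:bypass}
If a leg $\Pi$ is a shaft or contains a gate, then $\byp(\Pi)\ge D/2$.
\end{lemma}

\begin{proof}
A bypass of a shaft of column $x$ contains a corner or a shaft of another column.
Hence it changes the abscissa by at least $D-1$.
For a gate with label $x$ in row $\rho$, a bypass leaving $(\rho,xD+\alpha+2)$ must follow the row up to the abscissa $(x+1)D$.
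This takes $D-\alpha-2\ge D/2$ edges.
\end{proof}

Suppose that $K$ has no vertex cover of size $k$.
Fix a shortest plan and its route.
By Lemmas~\ref{lem:reuse} and~\ref{lem:bypass}, a hole that serves two moves in the run of a shaft or a gate moves at least $D/2-2\ge D/4$ times in between.

The run of a shaft has $2h$ robot moves, and there are only $h$ holes.
So at least $h$ of these moves are served by a hole that has served before in the same run.
The plan therefore makes at least $hD/4\ge\alpha^3/4$ moves while this run is in progress.
If the route contains at least $\alpha/4$ shafts, then $\opt\ge\alpha^4/16$.

Assume now that the route contains fewer than $\alpha/4$ shafts.
Each shaft meets at most two periods, so more than $\alpha/2$ periods meet no shaft of the route.
Consider one of them.
Since the route is a path, it crosses the $\mu$ layers of this period one after another, each along one row.
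The labels of these rows form a vertex cover of $K$.
Hence we can choose $k+1$ gates of the period that lie on the route and have distinct labels.

In the runs of these gates, consider the $(k+1)\alpha$ robot moves into gate vertices.
At least $(k+1)\alpha-h=\alpha-3$ of them are served by a hole that has served an earlier one.
If its previous such move was in the same gate, the hole has moved at least $D/4$ times since then.
If it was in another gate, the abscissa of the hole has changed by at least $D-\alpha-1\ge D/4$.
Thus the plan makes at least $(\alpha-3)D/4\ge\alpha^3/8$ moves between the first and the last run of this period.
These time intervals are disjoint for distinct periods, so again $\opt\ge\alpha^4/16$.
This proves Proposition~\ref{prop:reduction}, and with it Theorem~\ref{thm:hard}. \qed

\section{Approximation Algorithm for General Graphs}\label{sec:alg}

We now show that the exponent $1/3$ can be attained.

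\begin{theorem}\label{thm:alg}
There is a polynomial-time algorithm that, given a feasible instance of \textsc{Motion Planning with One Robot}, finds a solution of length $O(n^{1/3})\cdot\opt$.
\end{theorem}

We first dispose of an easy case.

\begin{lemma}\label{lem:few}
If in some shortest plan at most two holes ever serve, then a shortest plan can be found in polynomial time.
\end{lemma}

\begin{proof}
If the holes that never serve are replaced by obstacles, the robot and the other holes can still make the same moves.
Conversely, a plan for a subset of $H_0$ yields a plan for $H_0$, by skipping each obstacle move that would exchange two holes.
Thus it suffices to run a breadth-first search on $O(n^3)$ configurations for each subset of $H_0$ of size at most two.
\end{proof}

Note also that a hole that serves in a shortest plan starts within distance $\opt$ of $s$.
Indeed, it meets the robot, and the two together move at most $\opt$ times.

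In Section~\ref{sec:toll}, we assign a price to crossing a leg.
In Section~\ref{sec:mobile}, we solve the case of a mobile initial configuration, and in Section~\ref{sec:start}, we reduce the general case to it.

\subsection{Crossing a single leg}\label{sec:toll}

A \emph{stock} is a multiset of $h$ vertices.
We think of it as a placement of virtual holes, which may share a vertex with each other or with the robot.

Let $\Pi$ be a leg of length $\ell$, and let $M$ be a stock.
An \emph{assignment} maps a set $Y\supseteq\{0,1\}$ of slots of $\Pi$ injectively to elements of $M$.
Its \emph{transport} is the total distance between the locations of these slots and their images.
Its \emph{penalty} is the sum of $\pen(j)$ over the slots $j\notin Y$.
Define
\[
\toll(\Pi,M)=\ell+\min\{\text{transport}+\text{penalty}\},
\]
where the minimum is over all assignments.
This value is computed by a minimum-cost matching.
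By the triangle inequality,
\begin{equation}\label{eq:lipschitz}
\toll(\Pi,M)\le\toll(\Pi,M')+d(M,M').
\end{equation}

The next lemma says that the toll pays for a real crossing, with $d(H,M)$ as a potential.
Here $c$ is the constant of Lemma~\ref{lem:rearrange}.

\begin{lemma}\label{lem:cross}
Let $\Pi=(p_0,\dots,p_\ell)$ be a leg, let $(p_0,H)$ be mobile with $|H|=h$, and let $M$ be a stock with $\toll(\Pi,M)<\infty$.
In polynomial time, we can find a plan from $(p_0,H)$ to a configuration $(p_\ell,H'')$, which is mobile unless $\Pi$ is final, of length at most
\[
c\,\bigl(d(H,M)-d(H'',M)\bigr)+O(\toll(\Pi,M)).
\]
\end{lemma}

\begin{proof}
Take an optimal assignment, with slot set $Y$, transport $\tau$, and penalty $\pi$.
Choose a neighbor $z_0$ of $p_0$ other than $p_1$ and $p_\ell$.
If $\Pi$ is not final, choose a neighbor $z_{\ell+1}$ of $p_\ell$ other than $p_{\ell-1}$ and $p_0$.
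These vertices are not on $\Pi$.
Put $z_j=p_j$ for $1\le j\le\ell$, and let $Z$ be the set $\{z_j\mid j\in Y\}$.

\emph{Filling $Z$.}
The assignment matches $Z$ into $M$ with total distance at most $\tau+2$.
Replace the matched elements of $M$ by the vertices of $Z$, and call the result $M'$.
Then $d(M,M')\le\tau+2$.
Take an optimal matching between $H$ and $M'$ that pairs each vertex of $Z\cap H$ with its copy in $Z\subseteq M'$.
Obtain $H'$ from $H$ by replacing the partner of each $z\in Z\setminus H$ by $z$.
Then $H'$ is a set of $h$ vertices with $Z\subseteq H'\subseteq H\cup Z$, and $d(H,H')+d(H',M')\le d(H,M')$.
Therefore,
\begin{equation}\label{eq:lazy}
d(H,H')+d(H',M)\le d(H,M)+2(\tau+2).
\end{equation}
Since $z_0,z_1\in H'$ and $p_0\notin H'$, the configuration $(p_0,H')$ is mobile.
We reach it with at most $c\cdot d(H,H')$ moves by Lemma~\ref{lem:rearrange}.

\emph{Walking along $\Pi$.}
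Suppose that the robot is on $p_{j-1}$ and that $p_j$ holds an obstacle.
Then $j\ge2$ and $j\notin Y$, so $\Pi$ has a bypass.
Let $i$ be the number of earlier relays in this walk; note that $i\le j-2$.
The vertex $p_i$ has been vacated by the robot and is still empty.
We relay from $p_i$ back to $p_0$, along a shortest bypass to $p_\ell$, and back to $p_j$.
This avoids the robot and takes at most $i+\pen(j)$ moves.

If there are $b$ such relays, the terms $i$ sum to $0+1+\dots+(b-1)$.
This is at most the sum of the $b$ distinct non-negative integers $\ell-j$, and hence at most the sum of the corresponding penalties.

When the robot arrives at $p_\ell$, the vertices $p_{\ell-1}$ and $z_0$ are empty.
If $\Pi$ is final, we stop.
If $\ell+1\in Y$, then $z_{\ell+1}$ is empty too, and the configuration is mobile.
Otherwise, let $w\neq p_{\ell-1}$ be the neighbor of $p_\ell$ on a shortest bypass.
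If $w$ is not empty, relay from $z_0$ through $p_0$ to $w$, with at most $\pen(\ell+1)$ moves.
The resulting configuration is mobile.

In total, the walk takes $\omega\le\ell+2\pi$ moves, and so $d(H'',M)\le d(H',M)+\omega$.
By~\eqref{eq:lazy}, the whole plan has length at most
\[
c\,\bigl(d(H,M)-d(H'',M)\bigr)+2c(\tau+2)+(c+1)\,\omega .
\]
The last two terms are $O(\toll(\Pi,M))$.
\end{proof}

\subsection{Algorithm for a mobile initial configuration}\label{sec:mobile}

\begin{proposition}\label{prop:mobile}
If the instance is feasible and $(s,H_0)$ is mobile, then a solution of length $O(n^{1/3})\cdot\opt$ can be found in polynomial time.
\end{proposition}

We restrict attention to stocks in which one pile of holes travels with the robot and all other holes are at their initial positions.
For $a\in V$ and $0\le k\le h$, let $S(a,k)$ consist of $k$ vertices of $H_0$ that are closest to $a$, with ties broken in a fixed way.
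A \emph{signature} is a triple $(v,a,k)$, where $v$ is a branch vertex or $t$.
Its stock $M(v,a,k)$ is obtained from $H_0$ by replacing $S(a,k)$ with $k$ copies of $v$.

Define a digraph $\mathcal G$ on the $O(n^3)$ signatures, with two kinds of arcs.
\begin{itemize}
\item There is an arc from $(v,a,k)$ to $(v,a',k')$ of weight $d(M(v,a,k),M(v,a',k'))$.
\item For each leg $\Pi$ of length $\ell$ from $v$ to $v'$, there is an arc from $(v,a,k)$ to $(v',a,k)$ of weight $\toll(\Pi,M(v,a,k))+k\ell$.
\end{itemize}
A path in $\mathcal G$ is \emph{complete} if it starts at $(s,s,0)$ and ends at the first signature on it whose first entry is $t$.

\begin{lemma}\label{lem:realize}
A complete path of finite weight $W$ can be turned into a solution of length $O(W)$ in polynomial time.
\end{lemma}

\begin{proof}
Follow the path, maintaining the real set of holes $H$ and the stock $M$ of the current signature.
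For an arc of the first kind, make no move.
For an arc of the second kind, apply Lemma~\ref{lem:cross}.
Along each arc, the change of $M$ increases $d(H,M)$ by at most the weight of the arc.
Since $d(H,M)$ is initially zero and never negative, summing the bounds of Lemma~\ref{lem:cross} gives $O(W)$.
\end{proof}

The algorithm returns the better of two plans: the one found by the search in Lemma~\ref{lem:few}, and the one obtained from a minimum-weight complete path.
To prove Proposition~\ref{prop:mobile}, we may thus fix a shortest plan in which at least three holes serve, and it suffices to exhibit a complete path of weight $O(n^{1/3})\cdot\opt$.

Let $\Pi_1,\dots,\Pi_q$ be the route of this plan.
Let $\ell_i$ be the length of $\Pi_i$, so that $\sum_i\ell_i\le\min\{n,\opt\}$.
Let $b_i$ be the number of interior vertices of $\Pi_i$ that initially hold obstacles.

\begin{lemma}\label{lem:obstacles}
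It holds that $\sum_i b_i^2\le4\,\opt$.
\end{lemma}

\begin{proof}
The robot cannot pass an obstacle in the interior of a leg.
Hence an obstacle starting on the $j$-th interior vertex of $\Pi_i$ must reach an end of $\Pi_i$, and it makes at least $\min\{j,\ell_i-j\}$ moves along edges of $\Pi_i$.
For $b_i$ distinct values of $j$, these numbers sum to at least $b_i^2/4$.
The legs are edge-disjoint, so the claim follows.
\end{proof}

\begin{lemma}\label{lem:assign}
For each $i$, there is an assignment for $\Pi_i$ and the stock $H_0$, with slot set $Y_i$, transport at most $6\,\opt$, and penalty $\pi_i$, such that $\sum_i\pi_i\le6\,\opt$.
\end{lemma}

\begin{proof}
Every hole that serves starts within distance $2\,\opt$ of every vertex of the route.
If $\ell_i=1$, there are at most three slots.
We assign distinct serving holes to all of them, and then $\pi_i=0$.

Let $\ell_i\ge2$.
Assign each hole that holds a slot of $\Pi_i$ to the first slot that it holds, and identify the hole with its initial position in $H_0$.
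While it holds a slot, a hole is on the location of that slot, except that it may be one edge away for slots $0$ and $\ell_i+1$.
The transport is therefore at most $\opt+2$.

Slot $0$ is assigned, and at most $\ell_i+1\le2\ell_i$ slots are unassigned.
By Lemma~\ref{lem:reuse}, their penalties sum to at most $4\ell_i$ plus the number of obstacle moves in the window of $\Pi_i$.
Each obstacle move lies in at most two windows, so the penalties of all legs sum to at most $6\,\opt$.

It remains to ensure that $1\in Y_i$.
If slot $1$ is unassigned, give it a serving hole other than that of slot $0$, and take this hole away from its former slot if it had one.
The transport grows by at most $2\,\opt$.
The penalty does not grow, since $\pen(1)\ge\pen(j)$ for all $j\ge2$.
\end{proof}

In particular,
\begin{equation}\label{eq:base}
\toll(\Pi_i,H_0)=O(\opt)\qquad\text{for every } i .
\end{equation}

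\begin{proof}[Proof of Proposition~\ref{prop:mobile}]
Put $g=\lceil n^{1/3}\rceil$.
Scan the route, adding each leg to the current \emph{group} if the total length of the group stays at most $g^2$, and opening a new group otherwise.
Every group is a single leg or has length at most $g^2$.
Any two consecutive groups have total length more than $g^2$, so there are at most $2n/g^2+1\le 2g+1$ groups.

We cross each group by a path in $\mathcal G$ that starts and ends at signatures with $k=0$.
All such signatures have the stock $H_0$, so these paths can be joined at no cost.
A group consisting of one leg is crossed with $k=0$, at weight $O(\opt)$ by~\eqref{eq:base}.

Consider any other group $I$.
Let $a$ be its first vertex and $\lambda\le g^2$ its length, and put
\[
y=\max_{i\in I}|Y_i|,\qquad b=\max_{i\in I}b_i,\qquad k=\min\{y,\,2b+6\}.
\]
We move to the signature $(a,a,k)$, cross all legs of $I$ keeping $a$ and $k$ fixed, and then return to $k=0$.

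By Lemma~\ref{lem:assign}, some $y\ge k$ vertices of $H_0$ can be matched to slots in the group with total distance at most $6\,\opt$.
Hence the distances from $S(a,k)$ to $a$ sum to at most $6\,\opt+k\lambda$.
For every end $v$ of a leg of the group, this gives
\begin{equation}\label{eq:gather}
d(H_0,M(v,a,k))\le 6\,\opt+2k\lambda .
\end{equation}
This bounds the weights of the first and the last arc.
To bound the tolls, we distinguish two cases.
\begin{enumerate}
\item Suppose that $k=y$.
For each $i\in I$, assign the slots in $Y_i$ to elements of the pile on the first vertex of $\Pi_i$.
The toll is at most $\ell_i+k\ell_i+\pi_i$.
\item Suppose that $k=2b+6$.
Consider a leg $\Pi_i$ whose interior contains at most $b+3$ vertices of $S(a,k)$.
Assign each slot located at an interior vertex in $H_0\setminus S(a,k)$ to that vertex.
At most $b_i+(b+3)+3\le k$ slots remain, and we assign them to the pile.
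The toll is at most $\ell_i+k\ell_i$.

Since the interiors are disjoint, at most one leg contains more than $b+3=k/2$ vertices of $S(a,k)$ in its interior.
Its toll is $O(\opt+k\lambda)$ by~\eqref{eq:lipschitz}, \eqref{eq:base}, and~\eqref{eq:gather}.
\end{enumerate}
In both cases, the group is crossed at weight $O(\opt+(b+1)\lambda)+\sum_{i\in I}\pi_i$.

If $b\le g$, then $b\lambda\le g\lambda$, and if $b>g$, then $b\lambda\le bg^2\le gb^2$.
Summing over the $O(g)$ groups, we obtain a complete path of weight
\[
O\Bigl(g\cdot\opt+g\sum_i\ell_i+g\sum_i b_i^2+\sum_i\pi_i\Bigr).
\]
This is $O(g\cdot\opt)$ by Lemmas~\ref{lem:obstacles} and~\ref{lem:assign}, and Lemma~\ref{lem:realize} finishes the proof.
\end{proof}

\subsection{Algorithm for an arbitrary initial configuration}\label{sec:start}

It remains to reach a mobile configuration cheaply.
Once the walk of the robot is fixed, the best plan is easy to find.

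\begin{lemma}\label{lem:flow}
Given a walk $s=r_0,r_1,\dots,r_m$ and a set $Z\subseteq V\setminus\{r_m\}$, we can find in polynomial time a shortest plan in which the robot follows this walk and $Z$ is empty at the end, or decide that none exists.
\end{lemma}

\begin{proof}
Let level $i$ of a network be a copy of $G-r_i$, whose edges can be used in both directions with unit cost and unbounded capacity.
For each $z\notin\{r_i,r_{i+1}\}$, add an arc of capacity one and cost zero from $z$ in level $i$ to $z$ in level $i+1$.
Add an arc of unit cost from $r_{i+1}$ in level $i$ to $r_i$ in level $i+1$, and require it to carry exactly one unit.
Each vertex of $H_0$ in level $0$ supplies one unit.
Each vertex in level $m$ absorbs at most one unit, and each vertex of $Z$ absorbs exactly one.

Every admissible plan gives an integral flow whose cost is its length.
Conversely, an integral flow specifies the set of holes before and after each robot move and at the end.
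By Lemma~\ref{lem:relay}, it gives a plan whose length is at most its cost.
\end{proof}

Let $\mathcal W$ consist of the walks from $s$ that have at most two edges, together with the walks from $s$ that have at most $n$ edges, no reversal, and only vertices of degree two as internal vertices.
There are $O(n^2)$ such walks.

\begin{lemma}\label{lem:start}
Fix a shortest plan in which at least three holes serve.
Either the walk of the robot is in $\mathcal W$, or some plan of length $O(\opt)$ whose walk is in $\mathcal W$ ends in a mobile configuration.
\end{lemma}

\begin{proof}
Let $r_0,r_1,\dots$ be the walk, and let $i\ge1$ be the first index such that $r_i$ is a branch vertex or $t$.
By Lemma~\ref{lem:reversal}, the prefix $r_0,\dots,r_i$ has no reversal unless it equals $s,r_1,s$.
So it belongs to $\mathcal W$, and we are done if $r_i=t$.

Otherwise, put $u=r_{i-1}$, $v=r_i$, and $w=r_{i+1}$, and stop the plan when the robot arrives at $v$.
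At this moment $u$ is empty.
Some other serving hole is on a vertex $x\neq u$, and $\dist(x,v)\le3\,\opt$.
\begin{enumerate}
\item Suppose that $w\neq u$.
We claim that $G-v$ has a walk of length at most $4\,\opt$ from a hole not on $u$ to a neighbor $z\neq u$ of $v$.
If the move $v\to w$ is served by a hole other than the one on $u$, the trajectory of that hole is such a walk.
Otherwise $G-v$ has a $u$--$w$ walk of length at most $\opt$.
Take a shortest $x$--$v$ path, delete its last edge, and append the $u$--$w$ walk if the remainder ends at $u$.
This proves the claim.
Unless $z$ is already empty, we relay along this walk.
The configuration is then mobile.
\item Suppose that $w=u$.
By Lemma~\ref{lem:reversal}, $u$ is a branch vertex, so $i=1$ and $u=s$.
Take a shortest path from $x$ to $\{s,v\}$, and let $z$ be its last vertex outside $\{s,v\}$.
Relay from $x$ to $z$ unless $z$ is already empty.
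If $z$ is adjacent to $v$, the configuration is mobile.
Otherwise $z$ is adjacent to $s$, and moving the robot back to $s$ gives a mobile configuration.
The walk $s,v,s$ is in $\mathcal W$. \qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We compute the following candidates, as far as they exist, and return the shortest.
The first is the plan found by the search in Lemma~\ref{lem:few}.
The second is a shortest solution whose walk is in $\mathcal W$, found by Lemma~\ref{lem:flow}.

For the third, apply Lemma~\ref{lem:flow} to each walk in $\mathcal W$ that ends at a branch vertex, with each pair of neighbors of that vertex as $Z$.
This yields a shortest plan $\sigma$ among those that follow a walk in $\mathcal W$ and end in a mobile configuration.
Unless the robot is then on $t$, continue from that configuration by Proposition~\ref{prop:mobile}.

If neither of the first two candidates is optimal, then $\sigma$ has length $O(\opt)$ by Lemma~\ref{lem:start}.
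Since $\sigma$ can be run backward, the optimal value from its last configuration is also $O(\opt)$.
Hence the third candidate has length $O(n^{1/3})\cdot\opt$.
\end{proof}

\section{Concluding Remarks}

We have shown that, unless $\mathrm P=\mathrm{NP}$, the best exponent in a polynomial-time approximation ratio for motion planning with one robot is exactly $1/3$.
The answer is the same for general graphs and for planar graphs of maximum degree three.

The two proofs reflect the same trade-off.
The algorithm can afford to carry $n^{1/3}$ holes along the whole route, or to collect the holes from their initial positions $n^{1/3}$ times.
On the negative instances of Section~\ref{sec:hard}, every plan pays essentially this much.

Our instances have large treewidth, while the problem is solvable exactly on trees~\cite{PRST}.
It would be interesting to determine the approximability on graphs of bounded treewidth, and also for a fixed number of robots greater than one.

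\begin{thebibliography}{99}

\bibitem{AP}
V.~Auletta and P.~Persiano.
\newblock Optimal pebble motion on a tree.
\newblock {\em Information and Computation}, 165(1):42--68, 2001.

\bibitem{DEGKR}
A.~Deligkas, E.~Eiben, R.~Ganian, I.~Kanj, and M.~S. Ramanujan.
\newblock Parameterized algorithms for coordinated motion planning: Minimizing energy.
\newblock In {\em Proceedings of ICALP}, 2024.

\bibitem{HMS}
R.~Hassin, J.~Monnot, and D.~Segev.
\newblock Approximation algorithms and hardness results for labeled connectivity problems.
\newblock {\em Journal of Combinatorial Optimization}, 14(4):437--453, 2007.

\bibitem{HW}
S.~Hiken and N.~Wein.
\newblock Improved hardness-of-approximation for token-swapping.
\newblock In {\em Proceedings of ESA}, LIPIcs 351, article 57, 2025.

\bibitem{IKKKO}
T.~Ito, N.~Kakimura, N.~Kamiyama, Y.~Kobayashi, and Y.~Okamoto.
\newblock Algorithmic theory of qubit routing.
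\newblock In {\em Proceedings of WADS}, 2023. arXiv:2305.02059.

\bibitem{Karp}
R.~M. Karp.
\newblock Reducibility among combinatorial problems.
\newblock In {\em Complexity of Computer Computations}, pages 85--103. Plenum Press, 1972.

\bibitem{KMS}
D.~Kornhauser, G.~Miller, and P.~Spirakis.
\newblock Coordinating pebble motion on graphs, the diameter of permutation groups, and applications.
\newblock In {\em Proceedings of FOCS}, pages 241--250, 1984.

\bibitem{MMS}
M.~S. Manasse, L.~A. McGeoch, and D.~D. Sleator.
\newblock Competitive algorithms for server problems.
\newblock {\em Journal of Algorithms}, 11(2):208--230, 1990.

\bibitem{MNORTU}
T.~Miltzow, L.~Narins, Y.~Okamoto, G.~Rote, A.~Thomas, and T.~Uno.
\newblock Approximation and hardness of token swapping.
\newblock In {\em Proceedings of ESA}, LIPIcs 57, pages 66:1--66:15, 2016.

\bibitem{PRST}
C.~H. Papadimitriou, P.~Raghavan, M.~Sudan, and H.~Tamaki.
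\newblock Motion planning on a graph.
\newblock In {\em Proceedings of FOCS}, pages 511--520, 1994.

\bibitem{RW}
D.~Ratner and M.~Warmuth.
\newblock The $(n^2-1)$-puzzle and related relocation problems.
\newblock {\em Journal of Symbolic Computation}, 10(2):111--137, 1990.

\bibitem{WG}
Z.~Wu and S.~Grumbach.
\newblock Feasibility of motion planning on acyclic and strongly connected directed graphs.
\newblock {\em Discrete Applied Mathematics}, 158(9):1017--1028, 2010.

\end{thebibliography}

\end{document}
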